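\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}

\title[Square values and Hilbert irreducibility]{On square values of
polynomials and uniform Hilbert irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hilbert's irreducibility theorem has $O(\sqrt N)$ exceptions
among any $N$ consecutive integers, with a constant that depends only on the
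degrees of the polynomial and of the number field. The bound is optimal. In
particular, a non-square polynomial of degree $d$ takes $O_d(\sqrt N)$ square
values at $N$ consecutive integers, and only $O_{d,\eps}(N^\eps)$ unless it is
a linear polynomial times a square. The proof uses Vojta's height inequality,
which was recently established.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial which is not a square, and suppose that only its degree
is known. At how many of $N$ consecutive integers can $f$ take a square value?

For quadratics, Allison \cite{All} found infinitely many examples with eight
square values in a row, and Bremner \cite{Bre} studied shorter runs.
Gonz\'alez-Jim\'enez and Xarles \cite{GX} showed that a symmetric run has
length at most eight, and asked whether arbitrary runs have bounded length.
Vojta \cite{V2}, Pasten \cite{Pas} and Garcia-Fritz \cite{GF} deduced bounds of
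this kind from the conjectures of Bombieri, Lang and Vojta. Those conjectures
were proved in December 2026 (see \cite{OAI}, and also \cite{AAC}), so runs are
now known to be bounded. Wu \cite{Wu} gives an explicit bound for monic
quadratics.

Counting all the square values is a finer problem. For linear $f$ over $\bQ$,
Rudin conjectured the bound $O(\sqrt N)$. Bombieri, Granville and Pintz
\cite{BGP} obtained the exponent $2/3+\eps$, and Bombieri and Zannier \cite{BZ}
obtained $3/5+\eps$. Kravatskiy \cite{Kra} derived the conjecture from $abc$;
see \cite{CMY} for higher powers.

A square value of $f$ is a reducible specialization of $X^2-f(T)$, so the
natural setting of the problem is Hilbert's irreducibility theorem. The count
of exceptional specializations has been studied by Cohen \cite{Coh}, Serre
\cite{Ser}, Schinzel and Zannier \cite{SZ}, Walkowiak \cite{Wal} and others.
The best estimates in one variable have the shape $(\log H)^{O(1)}\sqrt N$,
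where $H$ is the height of the polynomial \cite{PS,CDHNV}. They say nothing when
$H$ is very large. D\`ebes and Walkowiak \cite{DW} relate height-free bounds for
the first good specialization to Lang's conjecture, and Bonolis, Pierce and Woo
\cite[Remark 2.1]{BPW} ask for counts that do not depend on the coefficients.
Our main result is such a count, of the optimal order.

\begin{thm}\label{Mthm}
Let $K$ be a number field of degree at most $D$. Let $F\in K[T_1,\dots,T_n,X]$
be irreducible, of total degree at most $d$ and of degree $m\ge2$ in $X$. Among
the points $t\in\{1,\dots,N\}^n$,
\begin{enumerate}
\item[(i)] there are $O(N^{n-1+1/m})$ such that $F(t,X)$ has a root in $K$;
\item[(ii)] there are $O(N^{n-1/2})$ such that $F(t,X)$ is reducible over $K$,
or has a Galois group different from that of $F$ over $K(T_1,\dots,T_n)$.
\end{enumerate}
The implied constants depend only on $n$, $d$ and $D$.
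\end{thm}

The polynomials $X^m-T_1$ show that both bounds are sharp. Since the
coefficients play no role, $\{1,\dots,N\}$ may be replaced by any non-constant
arithmetic progression of length $N$ in $K$.

In one variable the geometry decides the size of the count. A \emph{cover of
type $(g,m)$} over $K$ is a $K$-morphism $\varphi:X\to\bP^1$ of degree $m\ge2$,
where $X$ is a smooth projective geometrically connected curve of genus $g$. Put
$$R(\varphi,N)=\#\bigl(\varphi(X(K))\cap\{1,\dots,N\}\bigr).$$

\begin{thm}\label{covers}
Let $\varphi$ be a cover of type $(g,m)$ over a number field of degree at most
$D$, and let $\eps>0$. Counting poles over $\Qb$ without multiplicity,
$$
R(\varphi,N)\ll\left\{
\begin{array}{ll}
1 & \mbox{if $g\ge2$},\\[1mm]
N^{\eps} & \mbox{if $g=1$, or if $g=0$ and $\varphi$ has at least two poles},\\[1mm]
N^{1/m} & \mbox{if $g=0$ and $\varphi$ has one pole}.
\end{array}\right.
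$$
The implied constants depend only on $g$, $m$, $D$ and $\eps$.
\end{thm}

These are the three cases of the theorems of Siegel and Faltings. The first line
is the known uniformity of rational points \cite{CHM}. Our work concerns the
other two.

\begin{cor}\label{squares}
Let $[K:\bQ]\le D$, and let $f\in K[x]$ be a non-square polynomial of degree at
most $d$. At any $N$ consecutive integers, $f$ takes $O_{d,D}(\sqrt N)$ values
that are squares in $K$. Unless $f$ is a linear polynomial times a square, the
number is $O_{d,D,\eps}(N^\eps)$. If $K=\bQ$, $\deg f=2$ and $N\ge3$, it is at
most $\exp(C\log N/\log\log N)$ with $C$ absolute, and this is optimal apart
from the value of $C$.
\end{cor}

The main step is to show that a cover with many small rational values is itself
small. In genus zero the statement is the following. Here $h$ is the logarithmic
height, and the height of a rational function is that of its projective vector
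of coefficients.

\begin{thm}\label{small}
For each $m\ge2$ there are constants $c$ and $C$ with the following property.
If $\varphi\in\bQ(x)$ has degree $m$, and $\varphi(\bP^1(\bQ))$ contains more
than $c$ rational numbers of height at most $h_0$, then
$h(\varphi\circ\gamma)\le C(h_0+1)$ for some $\gamma\in\mathrm{PGL}_2(\bQ)$.
\end{thm}

We prove this by applying Vojta's inequality to fibered powers of a family of
stable pointed curves. Fibered powers were introduced in this context by
Caporaso, Harris and Mazur \cite{CHM}, and were used for integral points by
Abramovich \cite{Abr}. Our curves of genus zero and one have no hyperbolicity of
their own. We supply it by marking three fibers of $\varphi$, and the marks cost
only a multiple of $h_0$. In genus one we also blow up a diagonal, in the spirit
of Silverman \cite{Sil2} and McKinnon \cite{McK}.

Vojta's inequality (Theorem \ref{vojta} below) is the only recent result that we
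use. We quote it from the preprint \cite{OAI}, and all the results above depend
on it. The argument gives no useful estimate for the growth of the constants
with $d$. It also does not decide whether eight is the longest run for a
quadratic.

\section{Translation to Geometry}\label{sec2}

A variety will be a reduced quasi-projective scheme over $\bQ$. We give each
variety a height $h\ge0$ on its algebraic points, by means of an embedding in
projective space. For a divisor or line bundle $L$ on a projective variety,
$h_L$ is a Weil height. We write
$$d(x)=\frac{\log|\operatorname{disc}\bQ(x)|}{[\bQ(x):\bQ]}.$$
We use three standard facts.
\begin{enumerate}
\item[(H1)] If $\psi$ is a morphism of varieties, then $h(\psi(x))\ll h(x)+1$.
If $\psi$ is quasi-finite, then also $h(x)\ll h(\psi(x))+1$.
\item[(H2)] The height attached to an effective Cartier divisor is bounded below
outside its support.
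\item[(H3)] For points of bounded degree, $d(x)\ll h(x)+1$ (see \cite{Sil1}).
\end{enumerate}

The next statement is the case of empty boundary of Vojta's conjecture for
points of bounded degree, as formulated in \cite{V1}.

\begin{thm}[{\cite[Theorem A]{OAI}}]\label{vojta}
Let $V$ be a smooth projective variety over a number field, let $A$ be an ample
divisor on $V$, and let $e\ge1$ and $\eps>0$. There is a proper closed subset
$Z\subset V$ such that
$$h_{K_V}(P)\le d(P)+\eps\,h_A(P)+O(1)$$
for all algebraic points $P\notin Z$ of degree at most $e$.
\end{thm}

In particular, rational points are not dense on varieties of general type. By
\cite[Theorem 1.1]{CHM}, this has the following consequence.

\begin{thm}\label{chm}
For each $g\ge2$, the number of rational points on a smooth curve of genus $g$
over $\bQ$ is bounded in terms of $g$.
\end{thm}

We first remove the number field from the problem.

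\begin{lem}\label{toQ}
It is enough to prove Theorem \ref{covers} for $K=\bQ$.
\end{lem}

\begin{proof}
Let $U\subset\bP^1_\bQ$ be the complement of all the conjugates of the branch
points of $\varphi$. It omits at most $D(2g-2+2m)$ points. Let $Y\to U$ be the
Weil restriction, along $U_K\to U$, of the finite \'etale cover
$\varphi^{-1}(U_K)\to U_K$. Over $\Qb$ it is the fibered product of the
conjugates of this cover, so its degree is at most $m^D$. For $t\in U(\bQ)$, the
rational points of $Y$ above $t$ correspond to the $K$-points of $X$ above $t$.

A connected component of $Y$ with a rational point is geometrically connected.
Its completion is therefore a cover $\varphi'$ over $\bQ$, whose degree and
genus are bounded in terms of $g$, $m$ and $D$. Over $\Qb$, the map $\varphi'$
factors through $\varphi$. Hence its genus, its degree and its number of poles
are at least those of $\varphi$. The bound of Theorem \ref{covers} for
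$\varphi'$ is then at least as strong as the one claimed for $\varphi$. Now sum
over the components.
\end{proof}

A \emph{family of covers} of type $(g,m)$ consists of a variety $S$, a smooth
projective morphism $\cX\to S$, and a morphism $\varphi:\cX\to\bP^1$ whose
restriction $\varphi_s:\cX_s\to\bP^1$ to each fiber is a cover of type $(g,m)$.
Two covers are isomorphic if there is an isomorphism of the curves that commutes
with the maps to $\bP^1$. The family has \emph{maximal variation} if each
isomorphism class over $\Qb$ occurs for only finitely many $s\in S(\Qb)$. This
property passes to subvarieties of $S$.

We need two such families.

\smallskip
\noindent\emph{Genus zero.} Let $S_0\subset\bP^{2m+1}$ be the variety of
rational functions $\psi$ of degree $m$ that fix $0$, $1$ and $\infty$. If
$\psi$ and $\psi\circ\gamma$ both lie in $S_0$, then $\gamma$ sends $0,1,\infty$
into the fibers of $\psi$ above $0,1,\infty$. This leaves at most $m^3$ choices
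for $\gamma$, so the family has maximal variation.

\smallskip
\noindent\emph{Genus one.} Let $S_1$ be the variety of triples
$(\alpha,\beta,\psi)$ of the following kind. The curve $y^2=x^3+\alpha x+\beta$
is elliptic, $\psi$ is a function of degree $m$ on it, and $\psi/z$ takes the
value $1$ at the origin, where $z=x/y$. This is a locally closed subset of a
relative scheme of morphisms.

The substitution $(x,y)\mapsto(u^2x,u^3y)$ divides the local parameter $z$ by
$u$. Thus a cover $\psi$ of type $(1,m)$, together with a simple zero of $\psi$,
determines exactly one point of $S_1$. This point is rational if the cover and
the zero are. There are at most $m$ zeros, so this family also has maximal
variation.

\section{Stable Models and Fibered Powers}\label{sec3}

In this section we fix a family of covers of type $(g,m)$, with maximal
variation and with integral base $S$. Our conclusions will extend to arbitrary
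bases by Noetherian induction, so we are free to replace $S$ by a dense open
subset.

After doing so, there are distinct $a_1,a_2,a_3\in\bQ$ above which every
$\varphi_s$ is unramified. We mark the $\nu=3m$ points above them.

\begin{lem}\label{model}
After shrinking $S$ to an affine open subset, there exist
\begin{itemize}
\item a finite \'etale cover $T\to S$ with $T$ integral,
\item a smooth projective compactification $\Tb$ of $T$ whose boundary is a
normal crossings divisor, and
\item a stable pointed curve $(f:\cY\to\Tb;\sigma_1,\dots,\sigma_\nu)$ with a
morphism $\varphi:\cY\to\bP^1$,
\end{itemize}
whose restriction to $T$ is the pullback of the given marked family. The moduli
map $\mu:\Tb\to\Mb_{g,\nu}$ is quasi-finite on $T$.
\end{lem}

\begin{proof}
After a finite \'etale base change the marked points become sections, and we
have a family of stable pointed maps to $\bP^1$. The stack of stable maps is
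proper \cite{FP}. By Chow's lemma, after shrinking $S$ and making a further
finite base change, the family extends to a family of stable maps over a
projective compactification of the base. Resolution of singularities gives
$\Tb$.

We check that the pointed fibers are stable even without the map, as in de
Jong's three point lemma \cite{dJ}. The components on which $\varphi$ is
constant are stable by definition. Let $Y$ be any other component of a geometric
fiber, and choose $x_j\in Y$ with $\varphi(x_j)=a_j$. If $x_j$ is not a node of
the fiber, then the divisor $\varphi^*(a_j)$ is flat over $\Tb$ at $x_j$. Its
components through $x_j$ then dominate $\Tb$, so they are among the $\sigma_i$.
Thus $x_1,x_2,x_3$ are three distinct special points of $Y$, and $Y$ is stable.

Finally, a non-constant function is determined by its fibers above
$a_1,a_2,a_3$. So a smooth pointed fiber determines the cover, and $\mu$ is
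quasi-finite on $T$ by maximal variation.
\end{proof}

Keep this model fixed, and embed $S$ as a closed subvariety of an affine space.
The letter $\tau$ will denote an algebraic point of $T$ above a point
$s\in S(\bQ)$. Its degree is bounded, and (H1) and (H3) give
\begin{equation}\label{tau}
h(\tau)\ll h(s)+1,\qquad h(s)\ll h(\tau)+1,\qquad d(\tau)\ll h(s)+1.
\end{equation}
We regard the points of $\cX_s(\bQ)$ as points of $\cY_\tau$. Write
$\omega=\omega_{\cY/\Tb}$. Let $W_k$ be the $k$-th fibered power of $\cY$ over
$\Tb$. It is integral, since $f$ is flat with geometrically integral generic
fiber.

Our first inequality bounds the height of $s$ by canonical heights of points.

\begin{lem}\label{lower}
There are $r\ge1$, $\kappa>0$ and a proper closed subset $Z_1\subset W_r$ such
that
$$\kappa\,h(s)\le\sum_{i=1}^r\bigl(h_\omega(P_i)+3h(\varphi(P_i))\bigr)+O(1)$$
for all $(P_1,\dots,P_r)\notin Z_1$ lying above $\tau$.
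\end{lem}

\begin{proof}
Put $\Sigma=\sum\sigma_i$ and $L=\omega(\Sigma)$. For $a\ge2$ the sheaf
$f_*L^{a}$ is locally free; let $\lambda_a$ be its determinant. By
Grothendieck--Riemann--Roch, the class of $\lambda_a$ is the pullback of a
quadratic polynomial in $a$ with coefficients in
$\operatorname{Pic}(\Mb_{g,\nu})\otimes\bQ$. The leading coefficient is
$\kappa_1/2$, where $\kappa_1$ is the direct image of $c_1(L)^2$ on the
universal curve. The class $\kappa_1$ is ample \cite{Cor}. So we can fix $a$
such that $\lambda_a$ is the pullback by $\mu$ of an ample class. As $\mu$ is
quasi-finite on $T$, (H1) and \eqref{tau} give
$$h_{\lambda_a}(\tau)\ge\kappa' h(s)-O(1)\qquad\mbox{with }\kappa'>0.$$

Let $r$ be the rank of $f_*L^a$, and let $L_i$ be the pullback of $L$ from the
$i$-th factor of $W_r$. Evaluating sections at $r$ points and taking the
determinant gives a section of
$$\lambda_a^{-1}\otimes L_1^a\otimes\dots\otimes L_r^a$$
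on $W_r$. It is not zero, because linearly independent sections on an integral
curve have a nonzero determinant at general points. Let $Z_1$ be its zero set.
Outside $Z_1$, (H2) gives
$$h_{\lambda_a}(\tau)\le a\sum_{i=1}^r h_L(P_i)+O(1).$$

The divisor $\varphi^*(a_1+a_2+a_3)-\Sigma$ is effective and is supported above
the boundary of $\Tb$. Hence $h_L(P)\le h_\omega(P)+3h(\varphi(P))+O(1)$ for
points $P$ above $T$. Take $\kappa=\kappa'/a$.
\end{proof}

For an inequality in the opposite direction we need the singularities of $W_k$.
A node of $\cY$ has \'etale local equation $xy=\gamma$, where $\gamma$ vanishes
only on the boundary. So $\gamma$ is a unit times a monomial in the boundary
coordinates, and the unit can be absorbed into $x$. Thus $W_k$ is \'etale
locally defined by equations $x_iy_i=\gamma_i$ with monomials $\gamma_i$.

It follows that $W_k$ is a local complete intersection, smooth in codimension
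one, and \'etale locally toric. Its singularities are therefore Gorenstein and
rational, hence canonical (compare \cite[\S3]{CHM}). With $\omega_i$ the
pullback of $\omega$ from the $i$-th factor, we have
$$K_{W_k}=K_{\Tb}+\omega_1+\dots+\omega_k .$$

Let $k\ge3$. Above $T$ the variety $W_k$ is smooth, and the small diagonal
$\Delta=\{P_1=\dots=P_k\}$ is smooth of codimension $k-1$. Choose a projective
resolution $\rho:\Wt_k\to W_k$ which, above $T$, is the blow-up of $\Delta$.
Then
\begin{equation}\label{disc}
K_{\Wt_k}=\rho^*K_{W_k}+E,\qquad E\ge0,
\end{equation}
and above $T$ the divisor $E$ is $k-2$ times the exceptional divisor. A tuple of
distinct points above $\tau$ lifts uniquely to $\Wt_k$, and the lift is outside
the support of $E$. We use the same notation for the tuple and its lift.

\begin{lem}\label{upper}
There is a constant $C_0$, independent of $k$, with the following property. For
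each $k\ge3$ and each proper closed $Z_0\subset W_k$, there are a dense open
subset $S'\subset S$ and a constant $c$ such that the following holds.

Let $s\in S'(\bQ)$. Let $\cP\subset\cX_s(\bQ)$ be a set of more than $c$ points,
at which $\varphi_s$ takes distinct values in $\bQ$ of height at most $h_0$.
Then some tuple $P=(P_1,\dots,P_k)$ of distinct points of $\cP$ lies outside
$Z_0$ and satisfies
\begin{equation}\label{key}
\sum_{i=1}^k h_\omega(P_i)+h_E(P)\le C_0\,h(s)+h_0+O_k(1).
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be ample on $\Wt_k$. Above $T$, the map
$$\pi:W_k|_T\longrightarrow S\times(\bP^1)^k$$
given by $s$ and the $\varphi(P_i)$ is finite. So (H1) gives
$h_A(P)\ll_k h(s)+h_0+1$ for tuples of distinct points of $\cP$. Choose
$\eps>0$, depending on $k$, such that
$$\eps h_A(P)\le h(s)+h_0+O_k(1).$$

Apply Theorem \ref{vojta} to $\Wt_k$ over its field of constants, and let $Z$ be
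the exceptional set. The point $P$ is defined over $\bQ(\tau)$. If $P\notin Z$,
then \eqref{disc} gives
$$h_{K_{\Tb}}(\tau)+\sum_{i=1}^kh_\omega(P_i)+h_E(P)
\le d(\tau)+h(s)+h_0+O_k(1).$$
By \eqref{tau}, both $d(\tau)$ and $|h_{K_{\Tb}}(\tau)|$ are $O(h(s)+1)$, with
constants that do not involve $k$. This proves \eqref{key} outside $Z$.

It remains to find the tuple. The image of $Z_0\cup\rho(Z)$ under $\pi$ is a
proper closed subset. So its part in $S\times\mathbb{A}^k$ lies in the zero set
of a nonzero polynomial $G(t_1,\dots,t_k)$ whose coefficients are regular
functions on $S$. We may assume that $G$ is divisible by $\prod_{i<j}(t_i-t_j)$.
Let $c$ be the degree of $G$, and let $S'$ be the complement of the zero set of
one of its nonzero coefficients. For $s\in S'$ the specialization of $G$ is a
nonzero polynomial of degree at most $c$. It cannot vanish on the whole grid
$\varphi_s(\cP)^k$, and any point where it does not vanish gives the required
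tuple.
\end{proof}

Comparing the two inequalities, we obtain the height bound.

\begin{prop}\label{height}
Consider a family of covers with maximal variation over any variety $S$. There
are constants $c$ and $C$ such that, if $s\in S(\bQ)$ and
$\varphi_s(\cX_s(\bQ))$ contains more than $c$ rational numbers of height at
most $h_0$, then
$$h(s)\le C(h_0+1).$$
\end{prop}

\begin{proof}
By Noetherian induction and (H1), it is enough to prove this on a dense open
subset of an integral base. So we may use the model above.

Choose $\ell\ge3$ with $\ell\kappa\ge C_0+1$, and put $k=r\ell$. Divide a
$k$-tuple into $\ell$ blocks of length $r$. Let $Z_0\subset W_k$ be the set of
tuples which have a block in $Z_1$. Take one rational point above each of the
given values, and let $P$ be the tuple provided by Lemma \ref{upper}.

Add the inequalities of Lemma \ref{lower} for the $\ell$ blocks. Since $h_E(P)$
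is bounded below by (H2), \eqref{key} gives
$$\ell\kappa\,h(s)\le\sum_{i=1}^kh_\omega(P_i)+3kh_0+O(1)
\le C_0h(s)+(3k+1)h_0+O(1).$$
Therefore $h(s)\le(3k+1)h_0+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Take three of the given values, say $t_1,t_2,t_3$. Let
$\gamma\in\mathrm{PGL}_2(\bQ)$ send $0,1,\infty$ to rational points above them.
Let $\delta\in\mathrm{PGL}_2(\bQ)$ send $t_1,t_2,t_3$ to $0,1,\infty$. Then
$\delta$ has height $O(h_0+1)$, and $\psi=\delta\circ\varphi\circ\gamma$ lies in
$S_0(\bQ)$.

Each given value $t\ne t_3$ yields a rational value $\delta(t)$ of $\psi$, of
height $O(h_0+1)$. If $c$ is large enough, Proposition \ref{height} gives
$h(\psi)\ll h_0+1$. The same bound follows for
$\varphi\circ\gamma=\delta^{-1}\circ\psi$.
\end{proof}

\section{A Repulsion Argument}

In this section we count points in genus one. The term $h_E$ in \eqref{key} will
show that only boundedly many small points can be congruent modulo a prime of
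size $N^\eps$.

\begin{lem}\label{repulsion}
Fix a family of covers of type $(1,m)$ with maximal variation, and fix $B\ge1$
and $\eps>0$. Let $N\ge2$, and let $s\in S(\bQ)$ satisfy $h(s)\le B\log N$. Then
$\varphi_s(\cX_s(\bQ))$ contains $O(N^\eps)$ rational numbers of height at most
$B\log N$. The implied constant is independent of $s$ and $N$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. By Noetherian induction it is again enough to
treat a dense open subset of an integral base. We use the model of Section
\ref{sec3}, increasing $B$ to allow for the change of height on $S$.

Let $\lambda=f_*\omega$ be the Hodge bundle. In genus one the map
$f^*\lambda\to\omega$ is an isomorphism above $T$. The discriminant is a section
of $\lambda^{12}$ on $\Tb$ with no zeros in $T$. So (H2) shows that $h_\omega$
is bounded below above $T$.

Fix $k\ge3$ such that
\begin{equation}\label{k}
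(k-2)\eps\ge(C_0+1)B+1,
\end{equation}
and take $S'$ and $c$ from Lemma \ref{upper} with $Z_0=\emptyset$.

Choose an integer $M$ such that the construction extends over $\bZ[1/M]$, with
the following properties:
\begin{itemize}
\item $S$ is closed in affine space, $T$ is finite over $S$, and $\cX$ is smooth
and projective over $S$;
\item $\Wt_k$ is projective, and above $T$ it is the blow-up of $\Delta$;
\item $E$ is an effective Cartier divisor, equal above $T$ to $k-2$ times the
exceptional divisor.
\end{itemize}

Let $s\in S'(\bQ)$ with $h(s)\le B\log N$. The common denominator of its
coordinates is at most $N^B$, so it has at most $B/\eps$ prime factors that are
at least $N^\eps$. Hence there is a prime $p\in[N^\eps,2N^\eps]$ that divides
neither this denominator nor $M$. The curve $\cX_s$ has good reduction at $p$,
and its reduction has at most $(\sqrt p+1)^2\le3p$ points over $\mathbb{F}_p$.

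Choose one rational point above each of the values to be counted. Suppose that
more than $c$ of these points have the same reduction modulo $p$. Apply Lemma
\ref{upper} to them, with $h_0=B\log N$, and let $P$ be the resulting tuple.

At each prime $\mathfrak p\mid p$ of $\bQ(\tau)$, the point $\tau$ is integral
on $T$, and the ideal of $\Delta$ pulls back under $P$ to an ideal contained in
$p\cO_{\mathfrak p}$. These primes therefore contribute at least $(k-2)\log p$
to $h_E(P)$. The other primes not dividing $M$ contribute non-negative amounts.
The contribution of the finitely many remaining places of $\bQ$ is bounded
below. Thus \eqref{key} gives
$$(k-2)\eps\log N\le(k-2)\log p\le(C_0+1)B\log N+O(1).$$
For large $N$ this contradicts \eqref{k}. So there are at most
$3pc\le6cN^\eps$ values.
\end{proof}

\begin{prop}\label{genus1}
If $\varphi$ is a cover of type $(1,m)$ over $\bQ$, then
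$R(\varphi,N)\ll_{m,\eps}N^\eps$.
\end{prop}

\begin{proof}
We may assume that $R(\varphi,N)$ exceeds any given constant depending on $m$.
The cover has at most $2m$ branch points. So there is a rational point at which
$\varphi$ is unramified and takes a value $t_1\in\{1,\dots,N\}$. This point is a
simple zero of $\psi=\varphi-t_1$, and so it determines a point $s\in S_1(\bQ)$.

The function $\psi$ takes at least $R(\varphi,N)$ integer values of height at
most $\log N$ at rational points. Proposition \ref{height} gives
$h(s)\ll_m\log N$, and Lemma \ref{repulsion} applies.
\end{proof}

\section{A Divisibility Argument}

Now let $\varphi$ be a cover of type $(0,m)$ over $\bQ$, and let $N\ge3$. In
this section $C$ denotes a constant depending only on $m$, which may change from
line to line.

We may assume that $R(\varphi,N)$ is larger than a suitable constant depending
on $m$. Then the curve is $\bP^1$. By Theorem \ref{small} we can write
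$$\varphi(u:v)=\frac{A(u,v)}{B(u,v)},$$
where $A$ and $B$ are coprime forms of degree $m$, with integer coefficients of
absolute value at most $N^C$. Their resultant $\varrho$ satisfies
$0<|\varrho|\le N^C$. Call a pair of coprime integers $(u,v)$ a \emph{solution}
if $\varphi(u:v)\in\{1,\dots,N\}$.

\begin{lem}\label{resultant}
Every solution satisfies $B(u,v)\mid\varrho$ and $|u|,|v|\le N^C$.
\end{lem}

\begin{proof}
Both $\varrho u^{2m-1}$ and $\varrho v^{2m-1}$ can be written as $AG+BG'$, where
$G$ and $G'$ are integral forms of degree $m-1$ with coefficients at most $N^C$.
At a solution we have $A(u,v)=tB(u,v)$ with $1\le t\le N$. Since $u$ and $v$ are
coprime, $B(u,v)$ divides $\varrho$. Hence $|A(u,v)|$ and $|B(u,v)|$ are at most
$N|\varrho|$, and the same identities give $\max(|u|,|v|)^m\le N^C$.
\end{proof}

\begin{prop}\label{twopoles}
If $\varphi$ has at least two poles, then
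$$R(\varphi,N)\le\exp(C\log N/\log\log N).$$
\end{prop}

\begin{proof}
After a unimodular substitution with bounded entries, $b=B(1,0)$ is not zero. In
the splitting field $L$ of $B$ we have
$$b^{m-1}B(u,v)=\prod_{j=1}^m(bu-\theta_jv),$$
with algebraic integers $\theta_j$, and we may assume $\theta_1\ne\theta_2$. A
solution is determined by the first two factors. By Lemma \ref{resultant}, each
factor is a divisor of $b^{m-1}\varrho$ in $\cO_L$, of height $O(\log N)$. So it
is enough to count such divisors.

The integer $|b^{m-1}\varrho|\le N^C$ has at most $\exp(C\log N/\log\log N)$
positive divisors. The number of ideals of $\cO_L$ dividing it is at most the
$[L:\bQ]$-th power of its number of positive divisors, and $[L:\bQ]\le m!$.

Two generators of the same ideal, both of height $O(\log N)$, differ by a unit
$\eta$ of height $O(\log N)$. The vector $(\log|\sigma\eta|)_\sigma$ then lies
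in a cube of side $O(\log N)$ and of dimension at most $m!$. A cube of side one
contains the vectors of $O_m(1)$ units. Indeed, their quotients are algebraic
integers of bounded degree whose conjugates are all bounded. So each ideal has
$O((\log N)^{m!})$ generators of the required height, and the result follows.
\end{proof}

With a single pole, we must avoid losing a divisor function in the main term.
The local argument below is in the style of Konyagin and Steger \cite{KS}.

\begin{prop}\label{onepole}
If $\varphi$ has one pole, then $R(\varphi,N)\ll_m N^{1/m}$.
\end{prop}

\begin{proof}
The pole is rational. After a unimodular substitution with entries at most $N^C$
we may assume that $B=bv^m$. Then $\varphi$ is a polynomial in $x=u/v$. By Lemma
\ref{resultant}, the values of $x$ at the solutions lie in $\varrho^{-1}\bZ$ and
satisfy $|x|\le N^C$.

Let $x_1$ be one of these values, and let $\delta\bZ$ be the group generated by
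their differences. Substitute $x=x_1+\delta y$. The solutions become integers
$y$, which include $0$ and have greatest common divisor $1$. Moreover
$$\varphi=G(y)/q,\qquad G\in\bZ[y],\qquad 1\le q\le N^C,$$
where no prime factor of $q$ divides all the coefficients of $G$. Every solution
satisfies $q\mid G(y)$ and $|G(y)|\le qN$.

Let $p^e$ be the exact power of a prime $p$ in $q$, with $e\ge1$. By Gauss's
lemma,
$$v_p(G(y))=\sum_\alpha v_p(y-\alpha)\qquad(y\in\bZ),$$
where $\alpha$ runs, with multiplicity, over the integral roots of $G$ in
$\Qb_p$. So the residue class of each solution contains a root. The solutions
occupy at least two classes modulo $p$, and hence each of these classes contains
at most $m-1$ roots. Therefore every solution satisfies
$v_p(y-\alpha)\ge e/(m-1)$ for some root $\alpha$. It follows that the solutions
lie in at most $m$ classes modulo $p^{\lceil e/(m-1)\rceil}$.

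Let $w$ be the number of primes dividing $q$. Combining these primes, the
solutions lie in at most $m^w$ classes modulo an integer that is at least
$q^{1/(m-1)}$.

The leading coefficient of $G$ is a nonzero integer. So every solution is within
distance $(qN)^{1/m}$ of a complex root of $G$, and the solutions lie in $m$
intervals of length $2(qN)^{1/m}$. Consequently
$$R(\varphi,N)\le m^{w+1}\left(2N^{1/m}q^{-1/(m(m-1))}+1\right).$$
For every $\eta>0$ we have $m^w\ll_{m,\eta}q^\eta$. Taking $\eta=1/(m(m-1))$
shows that the first term is $O(N^{1/m})$. Since $q\le N^C$, taking
$\eta=1/(Cm)$ gives the same bound for the second.
\end{proof}

\section{Proof of Theorems \ref{Mthm} and \ref{covers}}

\begin{proof}[Proof of Theorem \ref{covers}]
By Lemma \ref{toQ} we may take $K=\bQ$. The case $g\ge2$ is Theorem \ref{chm},
and the case $g=1$ is Proposition \ref{genus1}. Propositions \ref{twopoles} and
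\ref{onepole} give the case $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mthm}]
All constants depend only on $n$, $d$ and $D$. Recall that a nonzero polynomial
of bounded degree vanishes at $O(N^{n-1})$ points of the box $\{1,\dots,N\}^n$.
Let $a(T)$ be the leading coefficient of $F$ in $X$. We discard the points $t$
at which $a$ or the discriminant of $F$ in $X$ vanishes.

(i) Suppose first that $F$ is not absolutely irreducible. Its factors are
conjugate over $K$, so a $K$-rational zero of $F$ is a zero of all of them. Any
root of $F(t,X)$ in $K$ is then a multiple root, and $t$ has been discarded. So
we may assume that $F$ is absolutely irreducible.

If $n=1$, the coordinate $T$ defines a cover of degree $m$ and bounded genus on
the smooth projective model of $F=0$. A simple root of $F(t,X)$ in $K$ gives a
$K$-point above $t$. All three cases of Theorem \ref{covers} give $O(N^{1/m})$.

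Let $n\ge2$. By Bertini's theorem, the polynomial $F(b+Uv,X)$ in the variables
$U$ and $X$ is absolutely irreducible for general $b,v\in\mathbb{A}^n$. By
E.~Noether's theorem (see \cite[Chapter 3]{Sch}), among polynomials of given
degree, reducibility or a drop in degree is defined by the vanishing of forms of
bounded degree in the coefficients. Choose one of these forms that does not
vanish for general $(b,v)$, and multiply it by $a(b)$. We obtain a nonzero
polynomial $G(b,v)$ of bounded degree. Whenever $G(b,v)\ne0$, the polynomial
$F(b+Uv,X)$ is absolutely irreducible and has degree $m$ in $X$.

Fix a vector $v$ of bounded positive integers such that $G(\,\cdot\,,v)$ is not
identically zero, and discard the points with $G(t,v)=0$. Each remaining point
lies on a progression $t+\bZ v$ to which the case $n=1$ applies. Only
$O(N^{n-1})$ progressions with difference $v$ meet the box, and each meets it in
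at most $N$ consecutive terms. The total is $O(N^{n-1+1/m})$.

(ii) Let $\Gamma$ be the Galois group of $F$ over $K(T_1,\dots,T_n)$. Let
$\xi_1,\dots,\xi_m$ be the roots of $F$. Choose integers $c_i$ such that
$\zeta=a\sum c_i\xi_i$ generates the splitting field. For a proper subgroup $H$
of $\Gamma$ and a suitable integer $c$, the element
$$\zeta_H=\prod_{\sigma\in H}(c-\sigma\zeta)$$
generates the fixed field of $H$. It is integral over $K[T_1,\dots,T_n]$, and
its conjugates grow at most like a bounded power of $|T|$. Hence its minimal
polynomial $F_H(T,X)$ is irreducible, has bounded total degree, and has degree
$[\Gamma:H]\ge2$ in $X$.

If $t$ has not been discarded, the Galois group of $F(t,X)$ is identified, as a
permutation group, with a decomposition subgroup $H\subset\Gamma$. If
$H=\Gamma$, then $F(t,X)$ is irreducible. Otherwise $\zeta_H$ specializes to a
root of $F_H(t,X)$ in $K$. Apply (i) to the boundedly many polynomials $F_H$.
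\end{proof}

\begin{proof}[Proof of Corollary \ref{squares}]
After a translation, the integers are $1,\dots,N$. Write $f=f_0f_1^2$ with $f_0$
squarefree, and discard the zeros of $f_1$. If $f_0$ is constant, it is not a
square and no square values remain. Otherwise apply Theorem \ref{covers} to the
function $x$ on the curve $y^2=f_0(x)$. This curve has genus zero and one pole
when $\deg f_0=1$, genus zero and two poles when $\deg f_0=2$, and positive
genus when $\deg f_0\ge3$. For quadratics over $\bQ$, use Proposition
\ref{twopoles}.

For optimality, let $M$ be the product of the first $w$ primes congruent to $1$
modulo $4$, with $w$ as large as possible subject to $M\le N^2$. Then
$w\gg\log N/\log\log N$, and $M-x^2$ is a square for $2^w$ integers
$x\in\{1,\dots,N\}$.
\end{proof}

\end{document}
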